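\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bG}{\mathbf G}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[$J$-holomorphic subvarieties from closed forms]{$J$-holomorphic subvarieties from closed forms in all dimensions}
\author{Claude}
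\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a non-trivial closed form on a closed connected almost complex $2n$-manifold, $n\ge2$, which is the real part of an $(n,0)$-form. We prove that its zero set supports a $J$-holomorphic $(n-1)$-subvariety in the canonical class. Bonthrone and Zhang proved this for $n=2$ and reduced the general case to an open regularity question. We bypass that question by extending Hironaka's principalisation theorem to pseudoholomorphic sections of complex vector bundles over smooth almost complex manifolds. As an application, $h_J^-$ and the plurigenera are invariant under degree one pseudoholomorphic maps in every dimension.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

On a compact complex manifold the zeros of a holomorphic form of top degree make up a canonical divisor. By Hironaka's theorem \cite{Hir}, each component of this divisor is parametrised by a compact complex manifold. An almost complex manifold usually has no non-constant holomorphic functions, even locally, and it is natural to ask how much of this picture survives.

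Let $(M^{2n},J)$ be an almost complex manifold and let $\Omega^{k,0}_{\R}$ be the space of real parts of $(k,0)$-forms. For $k=2$ these are the $J$-anti-invariant $2$-forms. We write $K_J=c_1(\Lambda^{n,0})$ for the canonical class. Following \cite{Z1,Z2}, an \emph{irreducible $J$-holomorphic subvariety} is the image of a compact connected smooth almost complex manifold $X$ under a pseudoholomorphic map which is an immersion at some point. A \emph{$J$-holomorphic subvariety} is a finite collection of these with positive integer weights, and its support is their union. It is an \emph{$l$-subvariety} if every $X$ has real dimension $2l$.

Confirming a conjecture of Draghici, Li and Zhang, Bonthrone and Zhang \cite[Theorem 1.1]{BZ} proved that the zero set of a non-trivial closed $J$-anti-invariant form on a closed connected $4$-manifold supports a $J$-holomorphic $1$-subvariety in the class $K_J$. Their proof ends with Taubes' recognition principle \cite[Proposition 6.1]{T}, which is only known in dimension four. For a closed form in $\Omega^{n,0}_{\R}$ with $n\geq 3$, they showed that the zero set has finite $(2n-2)$-dimensional Hausdorff measure and carries a positive cohomology assignment \cite[Theorem 4.1]{BZ}. The existence of the subvariety was left conditional on a higher dimensional recognition principle, which is \cite[Question 4.2]{BZ} and \cite[Question 3.9]{Z1}. We prove it unconditionally.

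\begin{theorem}\label{main}
Let $(M,J)$ be a closed connected almost complex $2n$-manifold, $n\ge2$, and let $\alpha\in\Omega^{n,0}_{\R}$ be closed and non-trivial. Then the zero set $Z$ of $\alpha$ supports a $J$-holomorphic $(n-1)$-subvariety in the canonical class.

More precisely, there are finitely many compact connected complex manifolds $X_a$ of complex dimension $n-1$, pseudoholomorphic maps $\phi_a:X_a\to M$, each an embedding on a dense open set, and positive integers $m_a$, such that
\[
Z=\bigcup_a\phi_a(X_a),\qquad \sum_a m_a\,\phi_{a*}[X_a]=\PD(K_J).
\]
\end{theorem}

The case $n=2$ is the theorem of \cite{BZ}, and we do not reprove it. For $n\ge4$ we will see that the hypothesis forces $J$ to be integrable. The difficult case is $n=3$, where $J$ can be non-integrable near every point of $Z$. It is a consequence of the following general result.

A \emph{Cauchy--Riemann operator} on a complex vector bundle $L$ is a complex linear map $\db_L:\Gamma(L)\to\Omega^{0,1}(L)$ with $\db_L(fs)=\db f\otimes s+f\db_Ls$. No curvature condition is imposed. The solutions of $\db_Ls=0$ are the pseudoholomorphic sections studied in \cite{CZ1}.

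\begin{theorem}\label{princ}
Let $(M,J)$ be a closed connected almost complex $2n$-manifold and $L$ a complex vector bundle of any rank with a Cauchy--Riemann operator. Let $s\not\equiv0$ solve $\db_Ls=0$ and put $Z=s^{-1}(0)$.
\begin{enumerate}
\item There are a closed connected almost complex manifold $\widetilde M$ and a pseudoholomorphic map $\sigma:\widetilde M\to M$, which is a finite composition of blow-ups and a diffeomorphism over $M\setminus Z$, with the following property. The set $\sigma^{-1}(Z)$ is a finite union of closed almost complex submanifolds of real codimension two with normal crossings, and locally
\[
\sigma^*s=e_1^{m_1}\cdots e_k^{m_k}\,\tilde s,
\]
where the $e_j$ are complex defining functions of these submanifolds and $\tilde s$ is smooth and nowhere zero.
\item The set $Z$ supports a $J$-holomorphic subvariety, possibly with components of different dimensions.
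\item If $L$ is a line bundle, then $Z$ supports a $J$-holomorphic $(n-1)$-subvariety in the class $\PD(c_1(L))\in H_{2n-2}(M;\mathbb Z)$.
\end{enumerate}
In (2) and (3) the parametrising maps are embeddings on dense open sets.
\end{theorem}

The structure $J$ is only assumed to be smooth; it need not be real analytic or tamed. Theorem \ref{princ} applies to closed forms in $\Omega^{k,0}_{\R}$ for every $3\le k\le n$, to pluricanonical sections, and to Jacobians of equidimensional pseudoholomorphic maps.

For $n=2$, part (3) is known from Zhang's intersection theory \cite{Z1,CZ1}. For integrable $J$, the equation $\db_Ls=0$ without curvature condition was studied by Pali \cite{Pali} and Gong--Rosay \cite{GR}, and its zero sets are analytic \cite{GR}. For general $J$ in higher dimensions, the available structure theory comes from geometric measure theory. Positive integral cycles have unique tangent cones \cite{Bel} and are smooth outside a set of codimension two \cite{Spo}; see \cite{Can} for a recent application. These results do not parametrise a cycle near its singular set.

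Our plan is to run Hironaka's algorithm on ideals of smooth complex valued functions which are stable under $(0,1)$ vector fields. We follow its presentation by W\l odarczyk \cite{Wlo}, Koll\'ar \cite{Kol} and Bierstone--Milman \cite{BM}. Marked ideals, coefficient ideals, maximal contact and the reduction to monomials are all taken from that theory. Its use for quasianalytic smooth functions goes back to \cite{BM2}. Our functions are not quasianalytic, and unique continuation for the ideals takes the place of that property.

Three points need new arguments. First, an almost complex structure does not in general lift smoothly to a blow-up, even of a point \cite{Ush,HST}. In Section \ref{ideals} we use the blow-up of an ideal of smooth functions defined by Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCD}, and show that $J$ does lift when the ideal is stable. Second, a hypersurface of maximal contact is usually not $J$-holomorphic. In Section \ref{resolution} we change $J$ to make it so, and prove that the resulting centres are stable for the original structure too. Third, such hypersurfaces exist only locally. We use a whole family of them at once, and the stability of the centres makes the result independent of the parameter. Theorems \ref{main} and \ref{princ} are deduced in Section \ref{divisor}.

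Section \ref{bir} concerns birational geometry. Let $h_J^-$ be the dimension of the subspace of $H^2(M;\R)$ represented by closed $J$-anti-invariant forms. The plurigenera of \cite{CZ1} are the dimensions of the spaces of pseudoholomorphic sections of $(\Lambda^{n,0})^{\otimes m}$, $m\geq1$.

\begin{theorem}\label{birational}
Let $\psi:(M_1,J_1)\to(M_2,J_2)$ be a pseudoholomorphic map of degree one between closed connected almost complex $2n$-manifolds, $n\ge2$. Then $\psi^*$ is an isomorphism on closed forms in $\Omega^{k,0}_{\R}$ for $2\le k\le n$, on $\db$-closed $(k,0)$-forms for all $k$, and on pseudoholomorphic pluricanonical sections. In particular $M_1$ and $M_2$ have the same $h_J^-$, plurigenera and Kodaira dimension.
\end{theorem}

For $n=2$ this is due to \cite[Theorem 1.2]{BZ} and \cite{CZ1}. The question for $(k,0)$-forms in higher dimensions is raised in \cite[Section 5]{CZ2}.

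In the last section we give examples and describe what remains open. In particular, we do not prove the recognition principle itself.

\section{Stable ideals and their blow-ups}\label{ideals}

All manifolds have even dimension and no boundary. Functions and vector fields are smooth and complex valued, and $\cE$ is the sheaf of functions. An \emph{ideal} $I$ is a locally finitely generated sheaf of ideals. Its zero set is $Z(I)$, and $\ord_pI$ is the least order of vanishing at $p$ of its elements. The pull-back of an ideal is the ideal generated by the pull-backs of its elements.

\subsection{Elliptic structures}
In order to introduce parameters later, we allow slightly more than almost complex structures.

\begin{definition}
An \emph{elliptic structure} is a complex subbundle $\cV\subset T_{\C}M$ with $\cV+\overline\cV=T_\C M$. It need not be involutive. An ideal is \emph{$\cV$-stable}, or just \emph{stable}, if it is preserved by all local sections of $\cV$. A \emph{centre} is a stable ideal $C$ which near each point of $Z(C)$ is generated by functions $x_1,\dots,x_k$ with $\C$-linearly independent differentials. We call $k\geq0$ its codimension at that point.
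\end{definition}

The elliptic structures of rank $\frac12\dim M$ are the bundles $T^{0,1}_J$ of almost complex structures. Sums and products of stable ideals are stable.

Let $\cV^\perp\subset T^*_\C M$ be the annihilator of $\cV$, so that $\cV^\perp\cap\overline{\cV^\perp}=0$. If $I$ is stable, $f\in I$ and $p\in Z(I)$, then $df_p\in\cV^\perp$. We will often use the following consequence. Suppose that $x_1,\dots,x_k$ have independent differentials at $p$, all in $\cV_p^\perp$. Then they are part of a coordinate system $(x,\bar x,t)$ with $t$ real, and there are local vector fields
\begin{equation}\label{dual}
\xi_1,\dots,\xi_k\in\overline\cV\qquad\text{with}\qquad \xi_jx_l=\delta_{jl}.
\end{equation}

In particular the zero set $W$ of a centre is a closed submanifold. It inherits the elliptic structure $\cV\cap T_\C W$. Indeed, along $W$ the $dx_j$ vanish on $\cV$ and the $d\bar x_j$ vanish on $\overline\cV$, so if $v+\bar v'$ is tangent to $W$, with $v,v'\in\cV$, then so are $v$ and $v'$. Stable ideals restrict to stable ideals on $W$. If $\cV=T_J^{0,1}$, then $W$ is an almost complex submanifold.

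\begin{lemma}\label{uc}
(a) Let $(M,J)$ be connected and let $F:M\to\C^r$, $F\not\equiv0$, satisfy
\begin{equation}\label{CR}
\db F=AF+B\bar F,
\end{equation}
where $A,B$ are smooth matrices of $(0,1)$-forms. Then $F$ has finite order at every point $p$, and its lowest order Taylor term is a holomorphic polynomial on $(T_pM,J_p)$.

(b) A stable ideal on a connected manifold is either zero or of finite order everywhere. In the second case its zero set is nowhere dense.
\end{lemma}

\begin{proof}
Choose a Hermitian metric. On functions, $2\db^*\db$ has the principal symbol of the Laplacian. So \eqref{CR} gives $|\Delta F|\le C(|F|+|dF|)$ locally. By Aronszajn's theorem \cite{Aro}, a solution of such an inequality on a connected manifold which vanishes to infinite order at a point is zero. The lowest order part of \eqref{CR} at $p$ says that the leading term is holomorphic.

For (b), locally complete a frame of $\cV^\perp$ to a frame of $(1,0)$-forms of some almost complex structure $J$. Then $T_J^{0,1}\subset\cV$, so the generators of the ideal satisfy \eqref{CR} with $B=0$. Hence the points of infinite order form an open and closed set.
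\end{proof}

The next lemma is a Nullstellensatz for centres.

\begin{lemma}\label{null}
(a) In coordinates $(x,\bar x,t)$, a function $g$ belongs to $(x_1,\dots,x_k)$ if and only if $\partial_{\bar x}^\beta g$ vanishes on $\{x=0\}$ for every multi-index $\beta$.

(b) Let $C$ be a centre. A stable ideal $I$ which vanishes on $Z(C)$ is contained in $C$. In particular, a centre is determined by its zero set.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. The condition in (a) is clearly necessary. If it holds, Borel's lemma with parameters gives functions $g_j$ such that $g_0=g-\sum x_jg_j$ vanishes to infinite order along $\{x=0\}$. Then $g_0/|x|^2$ is smooth and $g_0=\sum x_j\cdot\bar x_jg_0/|x|^2$.

For (b), by (a) it suffices to show that $I\subset C+\overline C^{\,N}$ for all $N$. This holds for $N=1$. Assume it for $N$, and write $g\in I$ as $\sum_{|\beta|=N}c_\beta\bar x^\beta$ modulo $C$. The conjugates $\bar\xi_j$ of the fields \eqref{dual} preserve $I$ and $C$. Thus $\beta!\,c_\beta=\bar\xi^\beta g=0$ on $Z(C)$. So $c_\beta\in C+\overline C$, which gives the claim for $N+1$.
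\end{proof}

\subsection{Blow-ups}
Let $C$ be a centre, generated by $x=(x_1,\dots,x_k)$ on an open set $U$. Its blow-up over $U$ is
\[
\{(p,\ell)\in U\times\C P^{k-1}\mid x(p)\in\ell\}.
\]
Near $Z(C)$, two systems of generators differ by an invertible matrix of functions. So these pieces glue to a manifold $M'$ with a proper map $\pi:M'\to M$, which depends on the ideal $C$ alone. This is the construction of \cite[Section 3]{BCD}. The map $\pi$ is a diffeomorphism from a dense open set onto $M\setminus Z(C)$. Where $k=1$ it is the identity, and where $k=0$ it deletes a component of $M$. Up to renumbering, the standard charts are
\[
x_1=e,\qquad x_j=ex_j'\quad(2\le j\le k),
\]
with $t$ unchanged. We call $\pi^*C=(e)$ the \emph{exceptional ideal}.

\begin{lemma}\label{lift}
The structure $\cV$ on $M\setminus Z(C)$ extends uniquely to an elliptic structure $\cV'$ on $M'$, and $d\pi(\cV')\subset\cV$. Pull-backs of stable ideals are stable. For a local section $\xi$ of $\overline\cV$, the field $e\xi$ extends smoothly to a section of $\overline{\cV'}$ which preserves $(e)$.
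\end{lemma}

\begin{proof}
Since $C$ is stable, there are $1$-forms $\eta_{jl}$ such that
\[
\theta_j=dx_j-\sum_lx_l\eta_{jl}\in\cV^\perp,\qquad 1\le j\le k.
\]
Near a point of $Z(C)$, complete these to a frame $\theta_1,\dots,\theta_r$ of $\cV^\perp$. Put $x_1'=1$ and $\eta_j=\sum_lx_l'\pi^*\eta_{jl}$. The forms
\begin{align*}
\theta_1'&=\pi^*\theta_1=de-e\eta_1,\\
\theta_j'&=e^{-1}(\pi^*\theta_j-x_j'\pi^*\theta_1)=dx_j'-\eta_j+x_j'\eta_1&&(2\le j\le k),\\
\theta_j'&=\pi^*\theta_j&&(k<j\le r)
\end{align*}
are smooth. Consider a linear relation between them and their conjugates at a point where $e=0$. At such a point all pulled back $1$-forms lie in the span of $de,d\bar e,dt$. The $dx'$ and $d\bar x'$ components show that the terms with $2\le j\le k$ are absent. The $\theta_j,\bar\theta_j$ with $j>k$ are independent modulo $dx,d\bar x$, so the $dt$ components show that these terms are absent too. Only $de$ and $d\bar e$ remain, and so the relation is trivial.

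Hence the common kernel $\cV'$ of the $\theta_j'$ is an elliptic structure extending $\cV$. Uniqueness and $d\pi(\cV')\subset\cV$ follow by density. If $v'$ is a section of $\cV'$, then $d\pi(v')$ is a smooth section of $\pi^*\cV$, so $v'$ preserves the pull-back of any stable ideal.

Finally, $\xi\bar x_j\in\overline C$, so $\xi\bar x_j'=(\xi\bar x_j-\bar x_j'\xi\bar x_1)/\bar e$ is smooth. The functions $e\xi x_j'=\xi x_j-x_j'\xi x_1$, $\xi e$, $\xi\bar e$ and $\xi t$ are also smooth. This proves the last assertion.
\end{proof}

In particular, the blow-up of an almost complex manifold along a centre is almost complex, and the blow-down map is pseudoholomorphic.

\section{Resolution of marked ideals}\label{resolution}

\subsection{Marked ideals}
Let $H$ be a centre of constant codimension $c$ in $(M,\cV)$, with local generators $h=(h_1,\dots,h_c)$. Put $W=Z(H)$ and $\cO=\cE/H$. We identify ideals of $\cO$ with ideals of $\cE$ containing $H$. Products and quotients are taken in $\cO$ unless we say otherwise. The \emph{order} of an ideal of $\cO$ always means the order of its restriction to the manifold $W$.

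Let $\Der_H$ be the sheaf of vector fields which preserve $H$. In coordinates $(h,\bar h,t)$ it is generated by $\partial_{\bar h_j}$, $\partial_{t_j}$ and $h_l\partial_{h_j}$. For an ideal $I\subset\cO$, let $\cD I$ be the ideal generated by $I$ and $\Der_H(I)$.

\begin{lemma}\label{der}
Let $I\subset\cO$ be stable.

(a) The ideal $\cD I$ is stable. It is generated by $I$ and the derivatives of $I$ along fields in $\Der_H\cap\overline\cV$. If $\ord_pI\ge1$, then $\ord_p\cD I=\ord_pI-1$.

(b) If $C\supset H$ is a centre and $I$ has order at least $d$ at each point of $Z(C)$, then $I\subset C^d$ in $\cO$.
\end{lemma}

\begin{proof}
The sheaf $\Der_H$ contains $\cV$ and is closed under brackets, so $\cD I$ is stable. Moreover $\Der_H=\cV+(\Der_H\cap\overline\cV)$. Fields in the second summand preserve both $H$ and $\overline H$, so they are tangent to $W$. Conversely, every field on $W$ extends locally to an element of $\Der_H$. Thus $(\cD I)|_W$ is generated by $I|_W$ and its first derivatives on $W$. This proves (a).

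In (b), Lemma \ref{null} gives $\cD^{d-1}I\subset C$. Complete $h$ to generators $(h,y)$ of $C$ with independent differentials, and these to coordinates. Suppose $f\in I$ equals $\sum_{|\beta|=j}c_\beta y^\beta$ in $\cO$, with $j<d$. Then $\beta!\,c_\beta\equiv\partial_y^\beta f\equiv0$ modulo $C$, so $f\in C^{j+1}$.
\end{proof}

A \emph{boundary} is a finite list $E$ of stable ideals, locally of the form $E^j=H+(e_j)$, such that at each point of $W$ the functions $h$ and those $e_j$ which vanish there have independent differentials. By Lemma \ref{null}(a), the $e_j$ are not zero divisors in $\cO$. A centre $C\supset H$ has \emph{normal crossings} with $E$ if near each point of $Z(C)$ it is generated by $h$, some of these $e_j$, and further functions $y$, where $h$, $y$ and all of these $e_j$ have independent differentials.

\begin{definition}
A \emph{marked ideal} is a tuple $\bI=(H,I,d,E)$, where $I\subset\cO$ is stable, $d\ge1$ is an integer and $E$ is a boundary. Its \emph{support} is the closed set
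\[
\supp\bI=\{p\in W\mid\ord_pI\ge d\}=Z(\cD^{d-1}I).
\]
A centre $C\supset H$ is \emph{admissible} if $Z(C)\subset\supp\bI$ and $C$ has normal crossings with $E$.
\end{definition}

Let $\pi$ be the blow-up of an admissible centre. The \emph{transform} of $\bI$ is $\bI'=(H',I',d,E')$, where
\[
H'=e^{-1}\pi^*H\ \text{ in }\cE,\qquad I'=e^{-d}\pi^*I\ \text{ in }\cE/H'.
\]
The list $E'$ consists of $H'+(e)$ and the strict transforms of the $E^j$. The strict transform is $e^{-1}\pi^*E^j$ over the components of $Z(C)$ contained in $Z(E^j)$, and $\pi^*E^j$ elsewhere, both taken in $\cE/H'$.

In the standard charts, $H'$ and the members of $E'$ are trivial or generated by coordinates. Lemma \ref{der}(b) shows that $I'$ is defined. All these ideals are stable, since $(e)$ is stable and $e$ is not a zero divisor. So $\bI'$ is a marked ideal. Its support lies over $\supp\bI$.

A finite sequence of admissible blow-ups is a \emph{resolution} if the last transform has empty support. Centres with empty zero set are allowed. The aim of this section is the following result.

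\begin{theorem}\label{res}
Let $\bI$ be a marked ideal on $(M,\cV)$ and $K\subset M$ a compact set. Then $\bI$ has a resolution over some open neighbourhood of $K$.
\end{theorem}

\subsection{The coefficient ideal}
Give $\cD^jI$ the weight $d-j$ for $0\le j<d$. Let $G$ be the sum of all products of these ideals of total weight at least $d!$; finitely many products suffice. Put $T=\cD^{d-1}I$. Both $G$ and $T$ are stable. Differentiating a product lowers its weight by at most one, and $T$ has weight one. Hence
\begin{equation}\label{homog}
T\cdot\Der_H(G)\subset G.
\end{equation}

Let $\sigma:M_i\to M$ be a composition of $i$ admissible blow-ups. A subscript $i$ denotes the transformed objects. Let $\ep$ be a local generator of the product of the pull-backs to $M_i$ of the $i$ exceptional ideals. Then $H_i=\ep^{-1}\sigma^*H$ and $I_i=\ep^{-d}\sigma^*I$. Modulo $H_i$, the function $\ep$ is a unit times a monomial in the boundary, so it is not a zero divisor.

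Let $\xi\in\Der_H\cap\overline\cV$. By Lemma \ref{lift} and induction, $\tilde\xi=\ep\xi$ is a smooth section of $\overline{\cV_i}$ which preserves $(\ep)$. It therefore preserves $H_i$. If $m\geq1$ and $\ep^m$ divides $\sigma^*f$ modulo $H_i$, the Leibniz rule gives
\begin{equation}\label{giraud}
\ep^{-(m-1)}\sigma^*(\xi f)=\Big(\tilde\xi+m\,\frac{\tilde\xi\ep}{\ep}\Big)\big(\ep^{-m}\sigma^*f\big)\qquad\text{in }\cE/H_i .
\end{equation}
This yields a version of Giraud's lemma.

\begin{lemma}\label{coeff}
(a) For $0\le j<d$, the ideal $A^j=\ep^{-(d-j)}\sigma^*\cD^jI$ of $\cE/H_i$ is defined, stable, and contained in $\cD^jI_i$. For $j<d-1$ we have $\tilde\xi A^j\subset A^j+A^{j+1}$.

(b) The ideal $G_i=\ep^{-d!}\sigma^*G$ is defined, and $\supp\bI_i=\{q\in W_i\mid \ord_q G_i\ge d!\}$.

(c) Regard $T$ and $T_i:=A^{d-1}$ as ideals of $\cE$. Then $T_i$ vanishes on $\supp\bI_i$, and $\sigma^*T=\ep T_i$ holds in $\cE$.
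\end{lemma}

\begin{proof}
Part (a) follows from \eqref{giraud} and Lemma \ref{der}(a) by induction on $j$. On $\supp\bI_i$ we therefore have $\ord A^j\ge d-j$, and so $\ord G_i\ge d!$. The converse holds because $I_i^{(d-1)!}\subset G_i$. This proves (b) and the first claim of (c). At each earlier stage $l$, Lemma \ref{null} shows that the centre contains $T_l$. So $e^{-1}\pi^*T_l$ is defined in $\cE$. It contains $H_{l+1}$ and has the same image in $\cE/H_{l+1}$ as $T_{l+1}$, hence equals $T_{l+1}$.
\end{proof}

Let $S$ be a member of $E$. It is a centre of codimension $c+1$. Let $\bG$ be the marked ideal formed by $S$, the image of $G$ in $\cE/S$, the integer $d!$, and the images of the other members of $E$.

\begin{lemma}\label{restr}
Every admissible sequence for $\bG$ is admissible for $\bI$. If $S_i$ is the strict transform of $S$, then
\[
\supp\bG_i=\supp\bI_i\cap Z(S_i).
\]
\end{lemma}

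\begin{proof}
For centres containing $S_i$, the normal crossing conditions for $\bG_i$ and $\bI_i$ agree. By induction, it is therefore enough to prove the equality when the first $i$ blow-ups are admissible for both. In that case $S_i=\ep^{-1}\sigma^*S$, and the ideal of $\bG_i$ is the image of $G_i$. Lemma \ref{coeff}(b) gives the inclusion $\supset$.

Put $\Sigma=Z(S_i)$ and let $q\in\supp\bG_i$. Since $(A^j)^{d!/(d-j)}\subset G_i$, we have
\begin{equation}\label{ordS}
\ord_q(A^j|_\Sigma)\ge d-j\qquad(0\le j<d).
\end{equation}
Near $\sigma(q)$ write $S=H+(x)$, and use \eqref{dual} to choose $\xi\in\overline\cV$ with $\xi h=0$ and $\xi x=1$. Then $S_i=H_i+(x_i)$ with $x_i=\sigma^*x/\ep$. At $q$ we have $\tilde\xi x_i=1$ by \eqref{giraud}, and $\tilde\xi\bar x_i=0$ because $S_i$ is stable. So $\tilde\xi$ and its conjugate $v\in\cV_i$ span a complement of $T_\C\Sigma$ in $T_\C W_i$ at $q$.

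Every differential operator on $W_i$ of order less than $d$ is thus, near $q$, a combination of operators $P\tilde\xi^av^b$, where $P$ is a product of $l$ fields tangent to $\Sigma$ and $l+a+b<d$. For $f\in I_i=A^0$ we have $\tilde\xi^av^bf\in A^0+\dots+A^a$. By \eqref{ordS}, $P\tilde\xi^av^bf$ vanishes at $q$. Hence $\ord_qI_i\ge d$.
\end{proof}

\subsection{Proof of Theorem \ref{res}}
We argue by induction on
\[
\rho=\rank\cV^\perp-c.
\]
Blow-ups do not change $\rho$. If $\rho<0$, then $W$ is empty and there is nothing to prove. Assume the theorem for $\rho-1$, on all manifolds and for all elliptic structures.

We make two conventions. After a sequence of blow-ups $\sigma$ we replace $K$ by $\sigma^{-1}(K)$. Since $\sigma$ is proper, every neighbourhood of this set contains the preimage of a neighbourhood of $K$. Also, at any time we may replace $K$ by $K\cap\supp\bI$, and $M$ by a neighbourhood $U$ of this set. Indeed, all centres lie over $\supp\bI$, so an admissible sequence over $U$ extends trivially to $U\cup(M\setminus\supp\bI)$.

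\medskip
\noindent\emph{Step 1. For any marked ideal with the given $\rho$ and any member $S$ of its boundary, there is an admissible sequence near $K$ after which the support is disjoint from $Z(S_i)$. Moreover $S_i=\ep^{-1}\sigma^*S$.}

Resolve $\bG$ by the induction hypothesis and apply Lemma \ref{restr}.

\medskip
\noindent\emph{Step 2. The theorem holds if $T\subset\cE$ has a global section $x$ such that, at each point of $K\cap\supp\bI$, the functions $x$, $h$ and those $e_j$ which vanish there have independent differentials.}

The ideal $S=H+(x)$ need not be stable, so we change $\cV$. At points of $\supp\bI=Z(T)$ we have $dx\in\cV^\perp$. By \eqref{dual} and a partition of unity, near $K\cap\supp\bI$ there is a section $\xi$ of $\overline\cV$ which satisfies $\xi x=1$ and preserves $H$ and every $E^j$. Put
\[
\cV^\sharp=\{v-(vx)\,\xi\mid v\in\cV\}.
\]
This agrees with $\cV$ along $\supp\bI$. After shrinking $M$, it is an elliptic structure of the same rank. Its sections annihilate $x$ and preserve $H$ and the $E^j$. Since $vx\in T$, they also preserve $T$, and by \eqref{homog} they preserve $G$. After shrinking again,
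\[
\bI^\sharp=(H,G,d!,E\cup\{S\})
\]
is a marked ideal on $(M,\cV^\sharp)$. Apply Step 1 to $\bI^\sharp$ and $S$, and let $C_0,C_1,\dots$ be the resulting centres.

We claim that this sequence is admissible for $\bI$ on $(M,\cV)$. Suppose that this is true of its first $i$ blow-ups. Blow-ups depend only on the ideals, so $M_i$ carries both lifted structures $\cV_i$ and $\cV_i^\sharp$. By Lemma \ref{coeff},
\[
Z(C_i)\subset\supp\bI^\sharp_i=\supp\bI_i\subset Z(T_i).
\]
The ideal $T_i=\ep^{-1}\sigma^*T$ is $\cV^\sharp_i$-stable. Lemma \ref{null}, applied to $\cV_i^\sharp$, gives $T_i\subset C_i$.

Now let $v$ be a local section of $\cV_i$. Since $\sigma^*T=\ep T_i$ is $\cV_i$-stable, we have $v(\sigma^*x)=\ep g$ with $g\in T_i\subset C_i$. The smooth vector field $v-g\tilde\xi$ equals $v-(vx)\xi$ where $\ep\ne0$. By continuity it is a section of $\cV^\sharp_i$, and so it preserves $C_i$. The field $g\tilde\xi$ maps all of $\cE$ into $C_i$. Therefore $v$ preserves $C_i$, and $C_i$ is a centre for $\cV_i$. The normal crossing condition does not involve the structure, so $C_i$ is admissible for $\bI_i$. This proves the claim.

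At the end of the sequence, $\supp\bI_i=\supp\bI^\sharp_i$ is disjoint from $Z(S_i)$. But $S_i\subset T_i$, so it is also contained in $Z(S_i)$. Hence it is empty.

\medskip
\noindent\emph{Step 3. The theorem holds if $T\subset\cE$ has a global section $x$ such that $x$ and $h$ have independent differentials on $K\cap\supp\bI$.}

Call the members of $E$ and their strict transforms \emph{old}, and call the members created later \emph{new}. Apply Step 1 to each old member in turn. Supports lie over earlier supports, so at the end the support meets no old member, and we may discard them.

Along the way put $x_i=\sigma^*x/\ep\in T_i$. We check that $x_i$, the generators of $H_i$ and the equations of the new members through the point have independent differentials at each point of $K\cap\supp\bI_i$. Suppose this holds at stage $i$, and take such a point in $Z(C_i)$. We have $x_i\in T_i\subset C_i$. Among the generators of $C_i$ in the normal crossing condition, $x_i$ can therefore replace one which is neither a generator of $H_i$ nor the equation of a new member. The standard charts then show the independence at stage $i+1$.

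The function $x_i$ is defined locally, up to a unit which depends on the choice of $\ep$. In other words, it is a section of a complex line bundle. To finish, we note that Step 2 applies to such a section as well. Choose a connection $\nabla$ on the line bundle, let $\xi$ take values in the dual bundle with $\nabla_\xi x_i=1$, and put $\cV^\sharp=\{v-(\nabla_vx_i)\xi\}$. In a local trivialisation $\nabla_vx_i\in\cD^{d-1}I_i$, and $\cV^\sharp$ preserves the ideal $(x_i)$. These are the only two properties of the function $vx$ and of $x$ which the construction of $\bI^\sharp$ and the proof of the claim use. So the same argument, with $\nabla_vx_i$ in place of $vx$, gives a resolution of $\bI_i$.

\medskip
\noindent\emph{Step 4. The theorem holds if $\ord I=d$ on $K\cap\supp\bI$.}

We may assume $K\subset\supp\bI$. Then $T$ has order one on $K$. Using cut-off functions, choose global sections $\tau_1,\dots,\tau_N$ of $T\subset\cE$ such that at each $p\in K$ some $d\tau_a|_{T_pW}$ is non-zero. Give $M\times\C^N$ the elliptic structure $\cV\oplus T_\C\C^N$, which contains \emph{all} vectors tangent to $\C^N$. The pull-back of $\bI$ is a marked ideal with the same $\rho$. Fix a metric and put
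\[
x=\sum_a\lambda_a\tau_a,\qquad
K^*=\Big\{(p,\lambda)\in K\times\C^N\ \Big|\ |\lambda|\le1,\ \big|\textstyle\sum_a\lambda_a\,d\tau_a|_{T_pW}\big|\ge\delta\Big\}.
\]
For small $\delta>0$, all fibres $K^*_p$ of this compact set over $K$ are non-empty. They are also connected, because in a suitable unitary basis they are defined by linear inequalities in the $|\lambda_a|^2$. Step 3 gives a resolution over a neighbourhood $U^*$ of $K^*$.

Let $U\times\Lambda\subset U^*$ be open, with $\Lambda$ connected. We claim that over $U\times\Lambda$ this resolution is the product of $\Lambda$ with a resolution of $\bI$ over $U$. Suppose that the first $i$ blow-ups have product form, ending in $U_i\times\Lambda$, and let $C^*$ be the next centre. Its generators satisfy a linear ordinary differential equation along any path in $\{q\}\times\Lambda$. Hence $Z(C^*)=Y\times\Lambda$ for some $Y\subset U_i$. Their differentials annihilate $T\Lambda$ along this set, so the restriction of $C^*$ to a slice $U_i\times\{\lambda\}$ is a centre $C$ with zero set $Y$. By Lemma \ref{null}, $C^*$ is the pull-back of $C$. The normal crossing condition also restricts to the slice, so $C$ is admissible. The claim follows.

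For each $p\in K$ choose such a product $U_p\times\Lambda_p$ containing $\{p\}\times K_p^*$. By compactness we can arrange that $K_q^*\subset\Lambda_p$ for all $q\in K\cap U_p$. We obtain resolutions over the $U_p$, all of the same length. If $U_p\cap U_{p'}$ meets $K$, then $\Lambda_p$ meets $\Lambda_{p'}$, and the two resolutions agree over $U_p\cap U_{p'}$. Cover $K$ by finitely many open sets $V_p\Subset U_p$. Remove from their union those intersections $\overline V_p\cap\overline V_{p'}$ which miss $K$. The resolutions glue over the remaining neighbourhood of $K$.

\medskip
\noindent\emph{Step 5. Reduction to the case where $I$ is locally a monomial in the boundary.}

First blow up $H$ along the components of $W$ on which $I|_W=0$. This removes these components. By Lemma \ref{uc}(b), $I$ now has finite order everywhere.

We carry along a stable ideal $Q\subset\cO$ such that locally $\mathfrak mI=\mathfrak m'Q$ for some monomials $\mathfrak m,\mathfrak m'$ in the $e_j$. Initially $Q=I$. If $K\cap\supp\bI$ is empty we are done. Otherwise let $\nu<\infty$ be the maximum of $\ord Q$ on this set. If $\nu>0$, consider the marked ideal
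\[
(H,\ Q^d+I^\nu,\ d\nu,\ E).
\]
Its support is $\{\ord Q\ge\nu\}\cap\supp\bI$, and Step 4 applies to it. A centre admissible for it is admissible for $\bI$. The transformed ideal is $(Q')^d+(I')^\nu$ with $Q'=e^{-\nu}\pi^*Q$, and $Q'$ is again related to $I'$ by monomials. So after resolving it we are in the same situation with a smaller $\nu$.

We may thus assume $\nu=0$, and after shrinking that $Q=\cO$. Then locally $\mathfrak mI=(\mathfrak m')$. Cancel the common factors of $\mathfrak m$ and $\mathfrak m'$. Comparing zero sets in $W$ shows that $\mathfrak m$ is now a unit. So $I$ is locally generated by a monomial.

\medskip
\noindent\emph{Step 6. The monomial case.}

The exponent of $e_j$ is locally constant on $Z(E^j)$, and after shrinking it takes finitely many values. Split each $E^j$ into disjoint pieces accordingly; this does not affect admissibility. Then $I=\prod(E^j)^{a_j}$ with constant $a_j$.

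Consider the sets $P$ of indices with $a_j>0$ for which $\bigcap_{j\in P}Z(E^j)\neq\emptyset$. Give $P$ the weight $a(P)=\sum_{j\in P}a_j$, and let $w$ be the largest weight. If $w<d$, the support is empty. Otherwise choose $P_0$ of weight $w$ and a minimal $P\subset P_0$ with $a(P)\ge d$. Blow up the admissible centre $\sum_{j\in P}E^j$.

The new member of the boundary has exponent $a(P)-d$, which is less than $a_j$ for every $j\in P$. At each point of $W'$ over the centre, the strict transform of some $E^j$ with $j\in P$ is absent, so the order there is less than $w$. Thus no new set of weight at least $w$ appears, and $P_0$ disappears. After finitely many such blow-ups we reach $w<d$. This completes the proof of Theorem \ref{res}. \qed

\section{The zero divisor}\label{divisor}

\begin{proof}[Proof of Theorem \ref{princ}]
(1) In a local frame of $L$, the components of $s$ satisfy $\db F=AF$. So they generate an ideal $I\neq0$ which is stable for $T^{0,1}_J$. Apply Theorem \ref{res} to $(0,I,1,\emptyset)$ with $K=M$. We get maps $\sigma_i:M_i\to M$ and centres $C_i$ on $M_i$, ending with $\sigma:\widetilde M\to M$. By Lemma \ref{uc}(b) and induction, each $M_i$ is connected and each $C_i$ has positive codimension. By Lemma \ref{lift}, the $M_i$ are closed almost complex manifolds and the $\sigma_i$ are pseudoholomorphic. The last transform of $I$ is the unit ideal, so $\sigma^*I=(\ep)$. This is locally a monomial in the boundary, in which every member has positive exponent.

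(2) A point of $Z$ over which no centre lies would stay in the support. So $Z$ is the union of the sets $\sigma_i(X)$, where $X$ runs through the connected components of the $Z(C_i)$. There are finitely many of these, and each is a compact almost complex manifold.

Let $\ep_i$ be the function $\ep$ for $\sigma_i$. If $\ep_i$ vanishes on $X$, then $\sigma_i(X)$ is covered by the images of earlier centres, and we discard $X$. Otherwise $\{\ep_i\ne0\}$ is dense in $X$ by Lemma \ref{uc}(b), and $\sigma_i$ embeds this set.

(3) Let $X_a$ be the connected components of the zero sets of the members of the final boundary, and let $m_a>0$ be their exponents in $\ep$. The local equations of $X_a$ define a complex line bundle $L_a$, with a section which vanishes transversally along $X_a$ and induces its complex orientation. By (1), $\sigma^*L\cong\bigotimes L_a^{m_a}$. Since $\sigma$ has degree one,
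\begin{equation}\label{class}
\PD(c_1(L))=\sum_am_a\,\sigma_*[X_a].
\end{equation}

Let $Y\subset M$ be the union of the images of those components of the centres which have codimension at least two, that is, real dimension at most $2n-4$. Then $\sigma$ is a diffeomorphism over $M\setminus Y$, and $\sigma^{-1}(Y)$ is the union of the zero sets of the pull-backs of the corresponding exceptional ideals. If one of these ideals vanishes on $X_a$, then $\sigma|_{X_a}$ factors through a manifold of dimension at most $2n-4$. In that case $\sigma(X_a)\subset Y$ and $\sigma_*[X_a]=0$, and we discard $X_a$. For the remaining $X_a$, Lemma \ref{uc}(b) shows that $\phi_a=\sigma|_{X_a}$ embeds a dense open set, and \eqref{class} still holds.

It remains to show that the remaining $\phi_a(X_a)$ cover $Z$. If $p\in Z$ lies in none of them, then $Z\subset Y$ near $p$. Represent $s$ by a function $f$, in coordinates centred at $p$ in which $J_p$ is standard. By Lemma \ref{uc}(a), the leading term of $f$ is a holomorphic polynomial of some degree $m\ge1$. So $f$ has winding number $m$ along the boundary of a small disk in a generic complex line through $p$. The same is true for small translates of this disk, which must therefore all meet $Y$. But the translations for which the disk meets $Y$ lie in finitely many smooth images of manifolds of dimension at most $2n-2$. They form a null set in $\C^n$, a contradiction.
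\end{proof}

We now turn to closed forms. Write $d=\mu+\partial+\db+\bar\mu$, with components of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. The operators $\mu$ and $\bar\mu$ are tensorial. The Nijenhuis tensor vanishes at a point exactly when $\bar\mu$ vanishes on $(1,0)$-forms there. Part (3) below rests on the familiar fact that a closed complex volume form defines an integrable structure; compare \cite{Hit,Cao}.

\begin{prop}\label{closed}
Let $(M^{2n},J)$ be connected. Let $\beta\not\equiv0$ be a $(k,0)$-form, $k\ge3$, such that $\alpha=\beta+\bar\beta$ is closed.
\begin{enumerate}
\item We have $\db\beta=0$.
\item If $k=n=3$, then the Nijenhuis tensor vanishes at each zero of $\alpha$.
\item If $k=n\ge4$, then $J$ is integrable.
\end{enumerate}
\end{prop}

\begin{proof}
The components of $d\beta$ have types $(k+1,0)$, $(k,1)$ and $(k-1,2)$. Those of $d\bar\beta$ have types $(0,k+1)$, $(1,k)$ and $(2,k-1)$. For $k\ge3$ the type $(k,1)$ occurs only once, which proves (1).

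Let $k=n$, and write $\beta=f\,\theta_1\wedge\dots\wedge\theta_n$ in a frame of $(1,0)$-forms. By (1), Lemma \ref{uc}(a) applies to $f$. The form
\[
\tau=\bar\mu(\theta_1\wedge\dots\wedge\theta_n)=\sum_j(-1)^{j-1}\bar\mu\theta_j\wedge\theta_1\wedge\dots\wedge\widehat{\theta_j}\wedge\dots\wedge\theta_n
\]
has the same zeros as the Nijenhuis tensor. If $n\ge4$, the type $(n-1,2)$ also occurs only once, so $f\tau=0$. Since $f\ne0$ on a dense set, $\tau=0$. The Newlander--Nirenberg theorem gives (3).

If $n=3$, the $(2,2)$ part of $d\alpha=0$ reads $f\tau+\bar f\bar\tau=0$. At a zero $p$, the leading term $f_m$ of $f$ is a holomorphic polynomial of degree $m\ge1$. The terms of degree $m$ give $f_m\tau(p)+\bar f_m\bar\tau(p)=0$. As $f_m$ and $\bar f_m$ are linearly independent, $\tau(p)=0$.
\end{proof}

The forms $\alpha$ and $\beta$ have the same zeros, and $\db$ is a Cauchy--Riemann operator on $\Lambda^{k,0}$. So when $M$ is closed, Theorem \ref{princ} applies to the zero set of $\alpha$ for every $k\ge3$.

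\begin{proof}[Proof of Theorem \ref{main}]
For $n=2$ this is \cite[Theorem 1.1]{BZ}, with $X_a$ the normalisations of the curves. Let $n\ge3$. Theorem \ref{princ}(3), applied to $L=\Lambda^{n,0}$, gives everything except the integrability of the $X_a$. The map $\phi_a$ embeds a dense open subset of $X_a$ into $Z$, where the Nijenhuis tensor of $J$ vanishes by Proposition \ref{closed}. So the Nijenhuis tensor of $X_a$ vanishes on that subset, and hence everywhere. Thus $X_a$ is a complex manifold.
\end{proof}

\section{$h_J^-$ is a birational invariant in every dimension}\label{bir}

As in \cite{BZ,CZ1}, the proof of Theorem \ref{birational} combines a bound on the set of critical values with a Hartogs type extension theorem. We write $\cH^l$ for $l$-dimensional Hausdorff measure.

\begin{prop}\label{crit}
Let $\psi$ be as in Theorem \ref{birational} and let $R$ be its critical set. Then $R$ supports a $J_1$-holomorphic $(n-1)$-subvariety, $\cH^{2n-2}(\psi(R))=0$, and $\psi$ is a diffeomorphism over $M_2\setminus\psi(R)$.
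\end{prop}

\begin{proof}
The map $\psi$ preserves orientation at regular points, so each regular value has exactly one preimage. This gives the last assertion.

Let $\Omega_i$ be local frames of the canonical bundles, with $\db\Omega_i=a_i\wedge\Omega_i$, and write $\psi^*\Omega_2=f\Omega_1$. Since $\psi^*$ commutes with $\db$, we have $\db f=(\psi^*a_2-a_1)f$. So the Jacobian is a non-trivial pseudoholomorphic section of a line bundle. Theorem \ref{princ}(3) gives $R=\bigcup\phi_a(X_a)$. By the area formula, it suffices to show that $\psi\circ\phi_a$ is nowhere an immersion.

Suppose it is an immersion on an open set. Choose a point of this set which lies on no other component of $\sigma^{-1}(R)$ and over whose image $\sigma$ is a diffeomorphism. Near its image, $R$ is an almost complex submanifold $\{z=0\}$ which $\psi$ embeds onto an almost complex submanifold $\{w=0\}$. We take $dz$ and $dw$ of type $(1,0)$ along these submanifolds. Complete $w$ to coordinates $(w,t)$, and use $(z,t\circ\psi)$ as coordinates on $M_1$. Then
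\[
\psi(z,t)=(g(z,t),t).
\]
Since $\db w$ vanishes on $\{w=0\}$, it has the form $aw+b\bar w$. Hence $g=w\circ\psi$ satisfies an equation \eqref{CR}. It is not identically zero, as $R$ is nowhere dense.

Let $m$ be the least order of $g$ on this piece of $R$, attained at $p$. Since $d\psi$ is singular on $R$, we have $m\ge2$. All derivatives of $g$ of order less than $m$ vanish along $R$, so the leading term of $g$ at $p$ depends only on $z$ and $\bar z$. By Lemma \ref{uc}(a) it equals $cz^m$ with $c\neq0$. Thus $p$ is isolated in its fibre and $\psi$ has local degree $m$ there. Regular values near $\psi(p)$ then have at least two preimages, a contradiction.
\end{proof}

The next result adapts the slicing argument of Shiffman \cite{Shi} to pseudoholomorphic disks.

\begin{prop}\label{hartogs}
Let $Y$ be a closed subset of an almost complex $2n$-manifold $U$, with $\cH^{2n-2}(Y)=0$. Let $A$ and $B$ be smooth on $U$. Then every smooth solution $F$ of \eqref{CR} on $U\setminus Y$ extends smoothly to $U$.
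\end{prop}

\begin{proof}
We first show that $F$ is bounded near each $p\in Y$. Take coordinates centred at $p$ in which $J_p$ is standard, and dilate them. On the ball of radius $4$, we may then assume that $J$ is as close to the standard structure, and $A,B$ as small, as we wish in $C^4$.

Let $\Delta$ be the closed unit disk. The construction of Nijenhuis and Woolf \cite{NW} gives $J$-holomorphic disks $u_{a,v}:\Delta\to\C^n$, for $|a|,|v|<1$, such that $u_{a,v}(0)=a$ and the map $(a,v,\zeta)\mapsto u_{a,v}(\zeta)$ is $C^1$-close to $a+\zeta v$. Explicitly, write the equation of a $J$-holomorphic disk as $u_{\bar\zeta}=q(u)\overline{u_\zeta}$, and let $P_0$ be the Cauchy transform normalised to vanish at $0$. The disks are obtained by applying the implicit function theorem in $C^{1,1/2}(\Delta)$ to $u=a+\zeta v+P_0(q(u)\overline{u_\zeta})$.

For $|\zeta|=1$, the map $(v,\zeta)\mapsto(u_{0,v}(\zeta),\zeta)$ is a local diffeomorphism, and $Y\times\partial\Delta$ is $\cH^{2n-1}$-null. So we can fix $v$ such that $u_{0,v}(\partial\Delta)$ misses $Y$. For small $a$, the function $|F|$ is then bounded by a fixed constant $C$ on $u_{a,v}(\partial\Delta)$. Similarly, $(a,\zeta)\mapsto(u_{a,v}(\zeta),\zeta)$ is a local diffeomorphism and $Y\times\Delta$ is $\cH^{2n}$-null. So for almost every $a$, the whole disk $u_{a,v}(\Delta)$ misses $Y$.

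For such $a$, the function $g=F\circ u_{a,v}$ satisfies $|g_{\bar\zeta}|\le|g|/8$. The Cauchy transform $P$ of $\Delta$ has norm at most $2$ on $L^\infty$, and $g-Pg_{\bar\zeta}$ is holomorphic. The maximum principle gives
\[
\sup_\Delta|g|\le C+4\sup_\Delta|g_{\bar\zeta}|\le C+\tfrac12\sup_\Delta|g|.
\]
Hence $|F(a)|\le2C$ for almost all small $a$.

Since $\cH^{2n-1}(Y)=0$, locally there are cut-off functions $0\le\chi_j\le1$ which vanish near $Y$, with $\chi_j\to1$ almost everywhere and $\|d\chi_j\|_{L^1}\to0$. So the locally bounded function $F$ solves \eqref{CR} on $U$ in the sense of distributions. The operator $\db$ on functions has injective symbol, and elliptic regularity shows that $F$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
Each kind of section in the theorem satisfies an equation \eqref{CR} in a local frame. For a closed form $\beta+\bar\beta\in\Omega_\R^{k,0}$, this is Proposition \ref{closed}(1) if $k\ge3$, and it is $\db\beta=-\mu\bar\beta$ if $k=2$.

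Put $Y=\psi(R)$. By Proposition \ref{crit}, $\psi$ identifies the dense open sets $M_1\setminus\psi^{-1}(Y)$ and $M_2\setminus Y$. So $\psi^*$ is injective. Conversely, a section on $M_1$ gives one on $M_2\setminus Y$, which extends smoothly by Proposition \ref{hartogs}. By continuity, the extension is closed, or $\db$-closed, and pulls back to the given section. So $\psi^*$ is surjective.

Finally, a map of degree one is injective on real cohomology. Together with the case $k=2$, this gives $h^-_{J_1}=h^-_{J_2}$.
\end{proof}

\section{Further discussions}

\subsection{Non-integrable examples in dimension six}
Take a compact complex threefold with a holomorphic $3$-form $\Omega\not\equiv0$, and let $Z$ be its zero set, which may be singular. By \cite{Hit}, being the real part of a non-zero $(3,0)$-form is an open condition on a real $3$-form in dimension six, and the form determines the almost complex structure once an orientation is fixed. Let $\gamma$ be a small real $2$-form supported in a ball disjoint from $Z$. Then $\alpha=\operatorname{Re}\Omega+d\gamma$ is a closed element of $\Omega^{3,0}_\R$ for a nearby $J$.

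The Nijenhuis tensor at the centre of the ball can be made non-zero. For instance, in coordinates in which $\Omega$ is standard, let $d\gamma$ agree near the centre with a small multiple of the linear Taylor term of the closed $3$-form of the nearly K\"ahler $S^6$. Now sum such perturbations, with rapidly decreasing sizes, over disjoint balls which accumulate exactly on $Z$. The resulting smooth $J$ is not integrable in any neighbourhood of any point of $Z$. So Proposition \ref{closed}(3) fails for $n=3$, even near the zero set.

\subsection{Real linear equations}
Theorem \ref{princ} concerns the equation \eqref{CR} with $B=0$. Closed $J$-anti-invariant $2$-forms lead to $B\ne0$, and the difference matters for our method. On $\C^2$, let $J$ have the $(1,0)$-forms $dz$ and $\theta=dw-\bar w\,d\bar z$. Then
\[
\alpha=\operatorname{Re}(w\,dz\wedge\theta)=\operatorname{Re}(w\,dz\wedge dw)
\]
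is closed and $J$-anti-invariant, and it vanishes exactly on the $J$-holomorphic curve $\{w=0\}$. The $(0,1)$ fields $\partial_{\bar w}$ and $\partial_{\bar z}+\bar w\partial_w$ have bracket $\partial_w$. So the zero set of any stable ideal is invariant under translations in $w$, and the curve is not such a zero set.

We therefore leave open whether the zero set of a closed $J$-anti-invariant $2$-form supports a $J$-holomorphic subvariety when $n\ge3$. The same goes for Zhang's question on intersections with almost complex submanifolds of codimension two \cite{Z1,Z2}, and for the recognition principle \cite[Question 4.2]{BZ}. Theorem \ref{main} shows that the last of these is not needed for the application for which it was posed in \cite{BZ}.

\end{document}
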